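\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{H\arabic{assumption}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Hel}{Hel}
\DeclareMathOperator{\dist}{dist}

\title[Sharp rates for the multimarginal Sinkhorn algorithm]{Sharp convergence rates for the multimarginal Sinkhorn algorithm via semiconcavity}
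\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the speed of Sinkhorn's algorithm for entropic optimal transport with $m$ marginals depends on $m$ and on the regularization parameter $\eps$. The cost is bounded and semiconcave, and the marginals belong to a class containing all log-concave densities and their bounded perturbations. If the marginal to be fitted is chosen greedily or at random, $O(m/\eps)$ updates halve the entropic error. In the usual cyclic order, $O(m^3/\eps)$ updates do. Both orders of magnitude are optimal, and no selection rule improves on the first. For $m\ge3$, the geometric rates previously known to us are exponentially small in $1/\eps$. The proof rests on a stability estimate for entropic plans whose constant is linear in $1/\eps$ and independent of $m$. We obtain it by transporting all coordinates of the optimal plan at once and bounding the price through semiconcavity.
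\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_1,\dots,\mu_m$ be probability measures on open convex sets $\cX_i\subseteq\R^{d_i}$, let $c$ be a cost on $\cX=\cX_1\times\dots\times\cX_m$, and let $\eps>0$. The multimarginal entropic optimal transport problem is
\[
\text{minimize }\int_\cX c\,\De\pi+\eps\,\sH(\pi|\mu_1\otimes\dots\otimes\mu_m)\quad\text{over }\pi\in\Pi(\mu)\,.
\]
Here $\sH$ is the relative entropy and $\Pi(\mu)$ is the set of couplings of $\mu=(\mu_1,\dots,\mu_m)$. This is the standard numerical surrogate for multimarginal transport, which includes Wasserstein barycenters \cite{AC11} and generalized incompressible flows \cite{BCN19}. It is usually solved by Sinkhorn's algorithm, which fits one marginal at a time \cite{BCC15}.

In these applications $\eps$ is small and $m$ may be large. Carlier \cite{Car22} proved geometric convergence for bounded costs, with a contraction factor of the form $1-m^{-1}\exp(-O(m\|c\|_\infty/\eps))$ per sweep. For two marginals it has since been shown that regularity of the data makes the dependence on $\eps$ polynomial \cite{CDV25,CCGT24}. To our knowledge, no such result was available for $m\geq3$. We prove one here, with the optimal dependence on both $\eps$ and $m$.

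\medskip

We first fix notation. Write $\oplus f(x)=\sum_if_i(x_i)$, and let $x_{-i}$ and $\mu_{-i}$ denote the variables and the product of the marginals with index different from $i$. For a bounded cost the minimizer $\pi^\mu$ is unique. It is the only element of $\Pi(\mu)$ of the form
\begin{equation}\label{eq:gibbs}
\pi^\mu=\exp\big((\oplus f^\mu-c)/\eps\big)\,\mu_1\otimes\dots\otimes\mu_m
\end{equation}
with bounded \emph{potentials} $f_i^\mu$ \cite{CL20,DMG20}. We use the versions that satisfy, at every point, the Schr\"odinger system
\begin{equation}\label{eq:system}
f^\mu_i(x_i)=-\eps\log\int\exp\Big(\frac{\sum_{j\ne i}f^\mu_j(x_j)-c(x)}{\eps}\Big)\,\mu_{-i}(\De x_{-i})\,.
\end{equation}
A function $g$ is \emph{$\Lambda$-semiconcave} if $g-\frac\Lambda2|\cdot|^2$ is concave. A probability density $e^{-U}$, where $U$ may take the value $+\infty$, is \emph{$\alpha$-log-concave} if $U-\frac\alpha2|\cdot|^2$ is convex. We write $\osc g=\sup g-\inf g$.

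\begin{assumption}\label{H1}
The cost is $\Lambda$-semiconcave on $\cX$ for some $\Lambda\ge0$. There is $M>0$ such that $|c(x)-c(x')|\le M$ whenever $x$ and $x'$ differ in only one of the $m$ variables.
\end{assumption}

The second assumption asks that each marginal contain log-concave pieces which together detect the variance of any function.

\begin{assumption}\label{H2}
There are $\alpha>0$ and $\theta\in(0,1]$ with the following property. Each $\mu_i$ is absolutely continuous, and there are a finite measure $P_i$ and a measurable family $(\nu_{i,z})_z$ of $\alpha$-log-concave probability densities such that
\[
\int\nu_{i,z}\,P_i(\De z)\le\mu_i\qquad\text{and}\qquad\theta\Var_{\mu_i}(u)\le\int\Var_{\nu_{i,z}}(u)\,P_i(\De z)
\]
for all bounded continuous $u$ on $\cX_i$.
\end{assumption}

\begin{remark}
Assumption \ref{H2} holds for log-concave densities, for semi-log-concave densities satisfying a Poincar\'e inequality, and for uniform measures on connected finite unions of bounded open convex sets. It is preserved by bounded perturbations of the log-density. For the usual barycentric, chain and mean-field costs, $\Lambda$ and $M$ do not grow with $m$. These facts are checked in the Appendix.
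\end{remark}

Our constants are expressed through
\[
K_0:=\max\{M,\Lambda/\alpha\}\,,\qquad K:=K_0+2\eps\,.
\]
Set $\sJ(p,q)=\sH(p|q)+\sH(q|p)$ and $\Hel^2(p,q)=\int(\sqrt{\De p}-\sqrt{\De q})^2$. The first result is a stability estimate in which only one of the two families of marginals has to be regular.

\begin{theorem}[Stability]\label{thm:stab}
Assume \ref{H1} and \ref{H2}. For any probability measures $\rho=(\rho_1,\dots,\rho_m)$ with $\sJ(\mu_i,\rho_i)<\infty$ for all $i$,
\begin{align}
\sJ(\pi^\mu,\pi^\rho)&\le3\sum_i\sJ(\mu_i,\rho_i)+\frac{123\,K}{\theta\,\eps}\sum_i\Hel^2(\mu_i,\rho_i)\,,\label{eq:stab:plans}\\
\sum_i\Var_{\mu_i}(f_i^\mu-f_i^\rho)&\le\frac{1000\,K^2}{\theta^2}\sum_i\sJ(\mu_i,\rho_i)\,.\label{eq:stab:pot}
\end{align}
\end{theorem}

Neither $m$ nor the dimensions $d_i$ appear in the constants, and the constant in \eqref{eq:stab:pot} stays bounded as $\eps\downarrow0$.

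\subsection{Exponential convergence of the multimarginal algorithm}

The algorithm produces potentials $\varphi^n=(\varphi^n_1,\dots,\varphi^n_m)$ and plans
\[
\pi^n=\exp\big((\oplus\varphi^n-c)/\eps\big)\,\mu_1\otimes\dots\otimes\mu_m\,.
\]
We denote the marginals of $\pi^n$ by $\rho^n_i$. An initialization is \emph{admissible} if each $\varphi_i^0$ is continuous, $\osc\varphi^0_i\le M$, and $\pi^0$ has mass one. Suitable constants are an example. At step $n$ an index $i_n$ is chosen. The potential $\varphi^n_{i_n}$ is replaced by the right-hand side of \eqref{eq:system} computed with $\varphi^n$ in place of $f^\mu$, and the others are kept. Equivalently,
\begin{equation}\label{eq:update}
\pi^{n+1}(\De x)=\frac{\De\mu_{i_n}}{\De\rho^n_{i_n}}(x_{i_n})\,\pi^n(\De x)\,.
\end{equation}
We measure the error by $\delta_n:=\sH(\pi^\mu|\pi^n)$. The quantity $\eps\delta_n$ is the suboptimality of $\varphi^n$ in the dual problem.

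\begin{theorem}[Convergence rates]\label{thm:sink}
Assume \ref{H1} and \ref{H2}, and set $A:=130K/(\theta\eps)$. For every admissible initialization we have $\delta_0\le2mM/\eps$, and the following bounds hold.
\begin{enumerate}
\item[(i)] \emph{Greedy rule.} If $i_n$ maximizes $\sH(\mu_i|\rho_i^n)$, then $\delta_n\le\big(1-\frac1{Am}\big)^n\delta_0$.
\item[(ii)] \emph{Random rule.} If the $i_n$ are independent and uniform, then $\E\,\delta_n\le\big(1-\frac1{Am}\big)^n\delta_0$.
\item[(iii)] \emph{Sweeps.} If each block $(i_{km},\dots,i_{km+m-1})$ is a permutation of $(1,\dots,m)$, then $\delta_{km}\le\big(1-\frac1{Am^2}\big)^k\delta_0$.
\end{enumerate}
Under any rule, $\sum_i\Var_{\mu_i}(\varphi_i^n-f_i^\mu)\le30K\eps\,\delta_n/\theta$. In particular:
\begin{itemize}
\item for log-concave marginals with Poincar\'e constant at most $C_P$, one can take $A=260\,(2+\max\{M,\Lambda C_P\}/\eps)$;
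\item for log-concave marginals on a common convex set of diameter $D$ and the barycentric cost $\min_y\sum_i\frac12|x_i-y|^2$, one can take $A=215\,(2+D^2/\eps)$.
\end{itemize}
\end{theorem}

For smooth costs, gradients and Hessians of the potentials converge geometrically too (Corollary \ref{cor:hess}). The next theorem shows that the powers of $\eps$ and $m$ cannot be improved. The example is the barycenter problem on the circle.

\begin{theorem}[Optimality]\label{thm:lower}
Let $m\ge2$ and $0<\eps\le1/6$. Let each $\mu_i$ be uniform on $\cX_i=(0,2\pi)$, and let
\[
c(x)=\min_{y\in\R}\ \frac12\sum_{i=1}^m\dist(x_i-y,2\pi\Z)^2\,.
\]
Then \ref{H1} and \ref{H2} hold with $\Lambda=1$, $M=\pi^2/2$, $\alpha=(2\pi)^{-2}$ and $\theta=e^{-1/2}$. Moreover:
\begin{enumerate}
\item[(a)] There is an admissible initialization such that $\delta_n\ge\delta_0/2>0$ for all $n\le m/(16\eps)$ and every sequence of indices.
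\item[(b)] For each $k\geq1$ there is an admissible initialization such that, in the cyclic order $1,\dots,m,1,\dots$, we have $\delta_{km}\ge\exp(-360\,\eps k/m^2)\,\delta_0>0$.
\end{enumerate}
\end{theorem}

Thus the greedy and random rules are optimal in the worst case, up to a constant, among all selection rules. The customary cyclic order can be slower by a factor of order $m^2$.

One of the marginals may be taken completely arbitrary, but two may not (Remark \ref{rem:one}). We do not treat unbounded costs. We also count only the number of updates; the price of one update depends on the structure of $c$.

\subsection{Transporting the optimal plan}

Our starting point is the entropic stability bound of Chiarini, Conforti, Greco and Tamanini \cite{CCGT24}, with the proof given by Greco and Tamanini in \cite[Theorem 2.1]{GT25}. For two marginals, that proof builds a competitor by moving one endpoint of a reference Schr\"odinger bridge along a transport map. The entropic price of the move is at most a multiple of the squared displacement, and the multiple is a semiconcavity constant of the \emph{reference} problem alone.

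We adapt this idea in three steps. First, we move all $m$ coordinates of $\pi^\mu$ simultaneously. Joint semiconcavity of $c$ makes the price a sum of $m$ one-marginal terms, with no further factor of $m$. Second, we keep each term as a Bregman divergence of the potential. Bounding it by a squared distance would lose a factor $1/\eps$. Instead we absorb the potential into the log-concave pieces of \ref{H2}, where displacement convexity controls the Bregman cost directly. Third, we use the construction only for bounded perturbations of $\mu$. By duality, this is enough to control the potentials of any other plan.

\subsection{Literature review}

\noindent\textbf{Quantitative stability.} Lipschitz dependence of multimarginal potentials on the marginals was proved by Carlier and Laborde \cite{CL20}, and in Wasserstein distance by Carlier, Chizat and Laborde \cite{CCL24}. Their constants are not polynomial in $1/\eps$. Eckstein and Nutz \cite{EN22} obtained H\"older stability of multimarginal plans. For two marginals, estimates with polynomial constants are in \cite{CCGT24,DNWP25,GT25}, and the last of these reaches the Hessians of the potentials. Schr\"odinger bridges with many time marginals are studied in \cite{YKS26}.

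\medskip

\noindent\textbf{Sinkhorn's algorithm.} Convergence for $m$ marginals is due to Di Marino and Gerolin \cite{DMG20}, and the geometric rate to Carlier \cite{Car22}. Geometric rates for greedy variants and for general linear constraints are in \cite{KSP22,EL25}. These rates degenerate exponentially as $\eps\downarrow0$. They require no regularity of the marginals, so they are not special cases of ours. On finite spaces, \cite{LHCJ22} gives iteration counts that are polynomial in $1/\eps$, but also polynomial in the inverse accuracy.

For $m=2$, Chizat, Delalande and Va\v skevi\v cius \cite{CDV25} proved a contraction factor $1-\Theta(\eps^2)$ for bounded semiconcave costs when one marginal has a bounded log-density. They improved it to $1-\Theta(\eps)$ in cases such as a log-concave marginal with bilinear cost. Unbounded two-marginal problems are treated in \cite{CDG23,CCGT24}; see also the survey \cite{DMJ26}. Linear convergence under martingale constraints was recently established in \cite{KRW26,BLS26}.

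\medskip

Several further ideas are borrowed. Pushing a plan through a product of kernels, and then using data processing, is the ``shadow'' construction of \cite{EN22}. Lemma \ref{lem:transport} is a form of the Bregman transport inequality of \cite{BL00,CE17}. Tilting a log-concave measure by a potential to get variance bounds goes back to \cite{DM23,Del22}, and is used for Sinkhorn's algorithm in \cite{CDV25}. Gluing local variance bounds, as in \ref{H2}, follows \cite{LM24}. Finally, the matrix that appears when the example of Theorem \ref{thm:lower} is linearized is the known worst case for cyclic coordinate descent \cite{SY21,LW19}.

\section{Preliminaries}

We assume \ref{H1} and \ref{H2} until the proof of Theorem \ref{thm:lower}, and write $f_i=f_i^\mu$. We will use the elementary inequalities
\begin{equation}\label{eq:elem}
\Hel^2(p,q)\le\sH(p|q)\,,\qquad4\Hel^2(p,q)\le\sJ(p,q)\le\Big(4+\Big\|\log\frac{\De p}{\De q}\Big\|_\infty\Big)\Hel^2(p,q)\,.
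\end{equation}
The bounds on $\sJ$ follow from $(a-b)\log\frac ab=\ell\coth(\ell/4)\,(\sqrt a-\sqrt b)^2$, where $\ell=|\log\frac ab|$, and from $1\le s\coth s\le1+s$.

Any function given by a formula of the type \eqref{eq:system} has oscillation at most $M$. It is also $\Lambda$-semiconcave, because the logarithm of an integral of exponentials of convex functions is convex. This applies to $f_i$, to $f_i^\rho$, and to every updated Sinkhorn potential. In particular these functions are continuous and almost everywhere differentiable. Where $f_i$ is differentiable, set
\[
B_i(x,x'):=f_i(x)+\langle\nabla f_i(x),x'-x\rangle+\frac\Lambda2|x'-x|^2-f_i(x')\ \ge0\,.
\]

\subsection{Entropic stability}

Since $\pi^\mu$ is absolutely continuous, $c$ is differentiable at $\pi^\mu$-almost every $x$. At such points
\begin{equation}\label{eq:semiconc}
c(x')\le c(x)+\langle\nabla c(x),x'-x\rangle+\frac\Lambda2|x'-x|^2\qquad\text{for all }x'\in\cX\,.
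\end{equation}

\begin{lemma}\label{lem:grad}
If $X\sim\pi^\mu$, then $\E[\nabla_ic(X)\,|\,X_i=x]=\nabla f_i(x)$ for $\mu_i$-almost every $x$.
\end{lemma}

\begin{proof}
Fix $x$ such that $f_i$ is differentiable at $x$ and $c$ is almost surely differentiable at $(x,X_{-i})$ under the conditional law. If the closed ball of radius $r$ about $x$ lies in $\cX_i$, then \eqref{eq:semiconc} gives $|\nabla_ic|\le M/r+\Lambda r/2$ at those points. Hence the conditional expectation $p(x)$ in the statement exists. By \eqref{eq:system}, Jensen's inequality and \eqref{eq:semiconc},
\begin{align*}
f_i(x')-f_i(x)&=-\eps\log\E\big[e^{-(c(x',X_{-i})-c(x,X_{-i}))/\eps}\,\big|\,X_i=x\big]\\
&\le\langle p(x),x'-x\rangle+\tfrac\Lambda2|x'-x|^2
\end{align*}
for all $x'\in\cX_i$. Therefore $p(x)=\nabla f_i(x)$.
\end{proof}

The following is the multimarginal counterpart of \cite[Theorem 2.1]{GT25}.

\begin{theorem}\label{thm:comp}
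For each $i$, let $\Gamma_i$ be a coupling of $\mu_i$ with a probability measure $\mu'_i$ on $\cX_i$. Then there is $\pi'\in\Pi(\mu')$ such that
\[
\eps\,\sH(\pi'|\pi^\mu)\le\sum_i\Big(\eps\,\sH(\mu_i'|\mu_i)+\int B_i\,\De\Gamma_i\Big)\,.
\]
\end{theorem}

\begin{proof}
Let $X\sim\pi^\mu$. Given $X$, draw $X_1',\dots,X_m'$ independently, with $X_i'$ distributed as $\Gamma_i(\cdot\,|X_i)$. Let $\pi'$ be the law of $X'$. This product kernel maps $\pi^\mu$ to $\pi'$, and it maps $\otimes_i\mu_i$ to $\otimes_i\mu_i'$. Data processing and \eqref{eq:gibbs} give
\[
\eps\,\sH(\pi'|\otimes_i\mu_i')\le\eps\,\sH(\pi^\mu|\otimes_i\mu_i)=\E[\oplus f(X)-c(X)]\,.
\]
We also have $\sH(\pi'|\otimes_i\mu_i)=\sH(\pi'|\otimes_i\mu'_i)+\sum_i\sH(\mu_i'|\mu_i)$. Using \eqref{eq:gibbs} again,
\begin{equation}\label{eq:comp}
\eps\,\sH(\pi'|\pi^\mu)\le\eps\sum_i\sH(\mu_i'|\mu_i)+\E[c(X')-c(X)]-\sum_i\E[f_i(X_i')-f_i(X_i)]\,.
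\end{equation}
By \eqref{eq:semiconc}, $c(X')-c(X)\le\sum_iR_i$, where
\[
R_i:=\langle\nabla_ic(X),X_i'-X_i\rangle+\tfrac\Lambda2|X_i'-X_i|^2\,.
\]
Applying \eqref{eq:semiconc} in the $i$-th variable alone shows that $R_i\ge-M$, so we may compute $\E R_i$ by conditioning. Given $X_i$, the variables $X_i'$ and $X_{-i}$ are independent. Lemma \ref{lem:grad} therefore yields
\[
\E[R_i\,|\,X_i,X_i']=B_i(X_i,X_i')+f_i(X_i')-f_i(X_i)\,.
\]
Substituting this into \eqref{eq:comp} proves the claim.
\end{proof}

\subsection{Perturbing the marginals}

The cost $B_i$ obeys a transport inequality after a tilt by the potential. No bound on $\nabla^2f_i$ from below is needed.

\begin{lemma}\label{lem:transport}
Let $\nu$ be an $\alpha$-log-concave probability density on $\cX_i$, and let $\tilde\nu$ be the probability measure proportional to $e^{f_i/K_0}\nu$. Let $\nu'$ be a probability measure with bounded density with respect to $\nu$. If $(Y,Y')$ is the optimal coupling of $\tilde\nu$ and $\nu'$ for the quadratic cost, then
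\[
\E\,B_i(Y,Y')\le K_0\,\sH(\nu'|\tilde\nu)\,.
\]
\end{lemma}

\begin{proof}
Let $\nu_t$ be the law of $Y_t=(1-t)Y+tY'$. Displacement convexity \cite{McC97}, \cite[Chapter 9]{AGS08} states that
\[
\sH(\nu_t|\nu)\le(1-t)\sH(\tilde\nu|\nu)+t\,\sH(\nu'|\nu)-\frac\alpha2t(1-t)\,\E|Y'-Y|^2\,.
\]
For every probability measure $p$, the difference $\sH(p|\tilde\nu)-\sH(p|\nu)$ equals $-K_0^{-1}\int f_i\,\De p$ plus a constant. Hence
\begin{align*}
0\le\sH(\nu_t|\tilde\nu)\le{}&t\,\sH(\nu'|\tilde\nu)-\frac\alpha2t(1-t)\,\E|Y'-Y|^2\\
&+K_0^{-1}\,\E[(1-t)f_i(Y)+tf_i(Y')-f_i(Y_t)]\,.
\end{align*}
Multiply by $K_0/t$ and use $K_0\alpha\ge\Lambda$ to get
\[
\E\Big[\frac{f_i(Y_t)-f_i(Y)}{t}+f_i(Y)-f_i(Y')+\frac\Lambda2(1-t)|Y'-Y|^2\Big]\le K_0\,\sH(\nu'|\tilde\nu)\,.
\]
The integrand is nonnegative by semiconcavity. It tends to $B_i(Y,Y')$ almost surely as $t\downarrow0$, since $Y$ has a density. Fatou's lemma concludes the proof.
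\end{proof}

We can now build a plan that lowers the means of $m$ given functions at a small entropic price.

\begin{proposition}\label{prop:key}
Let $u_i$ be continuous functions on $\cX_i$ with $\osc u_i\le2M$, and let $\tau=1/(2K)$. There are numbers $\cD_i\ge e^{-2}\theta\Var_{\mu_i}(u_i)$ and a probability measure $\pi'$, with marginals $(1+h_i)\mu_i$, such that $|h_i|\le1$ and
\[
\int u_ih_i\,\De\mu_i=-\tau\cD_i\,,\qquad\int h_i^2\,\De\mu_i\le\tau^2\cD_i\,,\qquad\eps\,\sH(\pi'|\pi^\mu)\le(K-\eps)\tau^2\sum_i\cD_i\,.
\]
\end{proposition}

\begin{proof}
Fix $i$ and drop it from the notation. Let $\tilde\nu_z$ be the tilt of $\nu_z$ defined in Lemma \ref{lem:transport}. Since $\osc f\le K_0$, we have $e^{-1}\nu_z\le\tilde\nu_z\le e\,\nu_z$. Put $Q=P/e$. By \ref{H2},
\[
\sigma:=\mu-\int\tilde\nu_z\,Q(\De z)\ge0\,,\qquad\cD:=\int\Var_{\tilde\nu_z}(u)\,Q(\De z)\ge e^{-2}\theta\Var_\mu(u)\,.
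\]
Set $h_z=-\tau(u-\int u\,\De\tilde\nu_z)$. Then $|h_z|\le2M\tau\le1$, so $\nu_z':=(1+h_z)\tilde\nu_z$ is a probability measure. Define
\[
\mu':=\sigma+\int\nu_z'\,Q(\De z)=(1+h)\mu\,,\qquad\text{where}\quad h\mu=\int h_z\tilde\nu_z\,Q(\De z)\,.
\]
Clearly $|h|\le1$ and $\int uh\,\De\mu=-\tau\cD$. The Cauchy--Schwarz inequality in $z$ gives $h^2\mu\le\int h_z^2\tilde\nu_z\,Q(\De z)$. Consequently
\[
\sH(\mu'|\mu)\le\int h^2\,\De\mu\le\tau^2\cD\,.
\]

Let $\Gamma_z$ be the optimal coupling of $\tilde\nu_z$ and $\nu_z'$, which depends measurably on $z$ \cite[Corollary 5.22]{Vil09}. Then $\Gamma=(\mathrm{id},\mathrm{id})_\#\sigma+\int\Gamma_z\,Q(\De z)$ couples $\mu$ and $\mu'$. As $B$ vanishes on the diagonal, Lemma \ref{lem:transport} gives
\[
\int B\,\De\Gamma\le K_0\int\sH(\nu_z'|\tilde\nu_z)\,Q(\De z)\le K_0\iint h_z^2\,\De\tilde\nu_z\,Q(\De z)=K_0\tau^2\cD\,.
\]
Carry out this construction for every $i$ and apply Theorem \ref{thm:comp}, noting that $K_0+\eps=K-\eps$.
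\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $u_i=f_i^\mu-f_i^\rho$, which is continuous with $\osc u_i\le2M$. The measures $\mu_i$ and $\rho_i$ are equivalent, and $\ell_i:=\log(\De\mu_i/\De\rho_i)$ is integrable under both. By \eqref{eq:gibbs},
\begin{equation}\label{eq:ratio}
\eps\log\frac{\De\pi^\mu}{\De\pi^\rho}=\oplus(u+\eps\ell)\,.
\end{equation}
Abbreviate
\[
V=\sum_i\Var_{\mu_i}(u_i)\,,\quad J=\sum_i\sJ(\mu_i,\rho_i)\,,\quad H^2=\sum_i\Hel^2(\mu_i,\rho_i)\,,\quad S=\sJ(\pi^\mu,\pi^\rho)+J\,.
\]
Integrating \eqref{eq:ratio} against $\pi^\mu-\pi^\rho$ shows that $S$ is finite and that
\begin{equation}\label{eq:S}
\eps S=\sum_i\int u_i\,\De(\mu_i-\rho_i)+2\eps J\,.
\end{equation}

\emph{Step 1: $S$ controls $V$.} Take $\pi'$ from Proposition \ref{prop:key}. By \eqref{eq:ratio},
\[
0\le\eps\,\sH(\pi'|\pi^\rho)=\eps\,\sH(\pi'|\pi^\mu)+\eps\,\sH(\pi^\mu|\pi^\rho)+\sum_i\int(u_i+\eps\ell_i)h_i\,\De\mu_i\,.
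\]
For $h\le1$ and $\ell\in\R$, maximizing in $\ell$ gives
\[
h\ell-(\ell-1+e^{-\ell})\le h+(1-h)\log(1-h)\le h^2\,.
\]
Thus $\int\ell_ih_i\,\De\mu_i\le\sH(\mu_i|\rho_i)+\tau^2\cD_i$. Altogether,
\[
0\le\eps S+(K\tau^2-\tau)\sum_i\cD_i=\eps S-\frac1{4K}\sum_i\cD_i\,.
\]
Therefore
\begin{equation}\label{eq:V}
V\le a\,\eps S\,,\qquad a:=4e^2K/\theta\,.
\end{equation}

\emph{Step 2: $V$ controls $S$.} Let $\bar u_i=u_i-\int u_i\,\De\mu_i$, so that $|\bar u_i|\le2M$. Identifying measures with their densities,
\begin{align*}
\int u_i\,\De(\mu_i-\rho_i)&=2\int\bar u_i\sqrt{\mu_i}\,(\sqrt{\mu_i}-\sqrt{\rho_i})-\int\bar u_i\,(\sqrt{\mu_i}-\sqrt{\rho_i})^2\\
&\le2\Var_{\mu_i}(u_i)^{1/2}\Hel(\mu_i,\rho_i)+2M\Hel^2(\mu_i,\rho_i)\,.
\end{align*}
Sum over $i$ and use \eqref{eq:S} and \eqref{eq:V}:
\[
\eps S\le2\sqrt{a\eps S}\,H+2MH^2+2\eps J\le\frac{\eps S}2+2(a+M)H^2+2\eps J\,.
\]
Hence $\eps S\le4(a+M)H^2+4\eps J$. This is \eqref{eq:stab:plans}, because $4(a+M)\le(16e^2+4)K/\theta\le123K/\theta$. Finally, $4H^2\le J$ and \eqref{eq:V} give
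\[
V\le a(a+M+4\eps)J\le4e^2(4e^2+2)K^2\theta^{-2}J\,,
\]
which implies \eqref{eq:stab:pot}.
\end{proof}

\subsection{Convergence of the algorithm}

\begin{proof}[Proof of Theorem \ref{thm:sink}]
Each $\varphi_i^n$ is either an initial or an updated potential. It is therefore continuous, with oscillation at most $M$. Let $\hat\varphi_i^n$ be the potential that an update of index $i$ would produce at step $n$. Then
\[
\log\frac{\De\mu_i}{\De\rho_i^n}=\frac{\hat\varphi_i^n-\varphi_i^n}{\eps}\,.
\]
The logarithm of a ratio of probability densities cannot have a strict constant sign, so its modulus is bounded by its oscillation. Hence $|\log(\De\mu_i/\De\rho_i^n)|\le2M/\eps$. The same argument applied to $\log(\De\pi^\mu/\De\pi^0)$ gives $\delta_0\le2mM/\eps$.

The plan $\pi^n$ has the form \eqref{eq:gibbs} with respect to its own marginals, with potentials $\hat\varphi^n$. Thus $\pi^n=\pi^{\rho^n}$. By \eqref{eq:elem},
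\[
3\sJ(\mu_i,\rho_i^n)\le(12+6M/\eps)\Hel^2(\mu_i,\rho_i^n)\le\frac{6K}{\eps}\Hel^2(\mu_i,\rho_i^n)\,.
\]
Theorem \ref{thm:stab} now yields
\begin{equation}\label{eq:PL}
\delta_n\le A\sum_i\Hel^2(\mu_i,\rho_i^n)\le A\sum_i\sH(\mu_i|\rho_i^n)\,.
\end{equation}
On the other hand, \eqref{eq:update} gives
\begin{equation}\label{eq:descent}
\delta_n-\delta_{n+1}=\sH(\mu_{i_n}|\rho^n_{i_n})=\sH(\pi^{n+1}|\pi^n)\,.
\end{equation}
Under the greedy rule, this decrement is at least the average of $\sH(\mu_i|\rho_i^n)$ over $i$. Under the random rule, its conditional expectation equals that average. So (i) and (ii) follow from \eqref{eq:PL}.

For (iii) it suffices to consider the first sweep. Suppose index $i$ is the $j$-th to be updated, so that $\rho_i^j=\mu_i$. The Hellinger distance is a metric and decreases under projections. By \eqref{eq:elem} and \eqref{eq:descent},
\[
\Hel^2(\mu_i,\rho_i^m)\le\Big(\sum_{n=j}^{m-1}\Hel(\pi^{n+1},\pi^n)\Big)^2\le(m-j)(\delta_0-\delta_m)\,.
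\]
Summing over $j$ and using \eqref{eq:PL}, we get $\delta_m\le\frac12Am^2(\delta_0-\delta_m)$. Since $Am^2\ge2$, this gives $\delta_m\le(1-\frac1{Am^2})\delta_0$.

For the potentials, apply Proposition \ref{prop:key} with $u_i=f_i-\varphi_i^n$. As $\eps\log(\De\pi^\mu/\De\pi^n)=\oplus u$,
\[
0\le\eps\,\sH(\pi'|\pi^n)=\eps\,\sH(\pi'|\pi^\mu)+\eps\delta_n-\tau\sum_i\cD_i\le\eps\delta_n-\frac1{4K}\sum_i\cD_i\,.
\]
The variance bound follows because $4e^2\le30$. The two special values of $A$ come from the constants computed in the Appendix.
\end{proof}

\begin{remark}\label{rem:one}
Let $\mu_m$ be an arbitrary probability measure on a Polish space. Suppose that $c$ is bounded and Borel, that \ref{H1} holds in $(x_1,\dots,x_{m-1})$ for each $x_m$, and that \ref{H2} holds for $i<m$. If $\rho_m=\mu_m$, the proofs above apply with $X_m'=X_m$ and with sums over $i<m$. Thus \eqref{eq:PL} holds whenever the last marginal has just been fitted, and the contraction in (iii) holds for sweeps ending with $m$.

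The greedy bound holds with $4A$ in place of $A$. Indeed, let $G=\max_i\sH(\mu_i|\rho_i^n)$. Fitting $\mu_m$ would lower $\delta_n$ by at most $G$, and would leave every marginal within Hellinger distance $2\sqrt G$ of its target. Hence $\delta_n\le G+4A(m-1)G\le4AmG$.

Two arbitrary marginals cannot be allowed. For two uniform measures on $\{0,1\}$ and $c=|x_1-x_2|^2$, a sweep contracts the linearized error by the factor $\tanh^4(1/(2\eps))$, which is exponentially close to $1$.
\end{remark}

\begin{corollary}\label{cor:hess}
Suppose also that $c$ is $C^2$ in $x_i$, with $|\nabla_ic|\le L_1$ and $\|\nabla_{ii}^2c\|_{\rm op}\le L_2$. If $i_{n-1}=i$, then
\[
\int|\nabla\varphi_i^n-\nabla f_i|^2\,\De\mu_i\le2L_1^2\,\delta_n\,,\qquad\int\|\nabla^2\varphi_i^n-\nabla^2f_i\|_{\rm op}^2\,\De\mu_i\le2\Big(L_2+\frac{3L_1^2}{\eps}\Big)^2\delta_n\,.
\]
\end{corollary}

\begin{proof}
Differentiating \eqref{eq:system} gives, under $\pi^\mu$,
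\[
\nabla f_i=\E[\nabla_ic\,|X_i]\,,\qquad\nabla^2f_i=\E[\nabla^2_{ii}c\,|X_i]-\eps^{-1}\Cov(\nabla_ic\,|X_i)\,.
\]
The same formulas hold for $\varphi_i^n$ under $\pi^n$. Let $t(x)$ be the $L^1$ distance between the two conditional laws given $X_i=x$. The gradients differ by at most $L_1t$, and the Hessians by at most $(L_2+3L_1^2/\eps)t$. Pinsker's inequality and the chain rule for entropy give $\int t^2\,\De\mu_i\le2\delta_n$.
\end{proof}

\subsection{Optimality of the rates}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We have $c=\frac12\dist(\cdot,\Sigma)^2$, where $\Sigma=\R(1,\dots,1)+2\pi\Z^m$. Hence $c$ is $1$-semiconcave and $|\nabla c|^2=2c$ almost everywhere. Keeping $y$ fixed in the definition of $c$ shows that $M=\pi^2/2$ works. The values of $\alpha$ and $\theta$ come from Lemma \ref{lem:examples}(b).

View $c$ as a function on the torus. It is invariant under simultaneous rotations, under permutations of the variables, and under $x\mapsto-x$. Thus the probability density proportional to $e^{-c/\eps}$ has uniform marginals. It is therefore $\pi^\mu$, and the $f_j$ are constant. Let $X\sim\pi^\mu$ and set
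\[
r=\E\cos(X_1-X_2)\,,\qquad\eta=1-r>0\,.
\]
By the symmetries, $\E[e^{\ii X_l}|X_j]=re^{\ii X_j}$ for $l\ne j$.

\emph{Step 1: $\eta\le2\eps$.} In the sense of distributions, $\Delta c\le m$. Testing this against the positive Lipschitz function $e^{-c/\eps}$ gives $\E|\nabla c|^2\le m\eps$, that is, $\E\,c\le m\eps/2$. If $w$ is the difference between $x$ and a nearest point of $\Sigma$, then
\[
\sum_{j<l}\big(1-\cos(x_j-x_l)\big)\le\frac12\sum_{j<l}(w_j-w_l)^2\le\frac m2|w|^2=m\,c(x)\,.
\]
Taking expectations, $\eta\le m\eps/(m-1)\le2\eps\le1/3$.

\emph{Step 2: linearization.} Put $a_j=(\varphi_j-f_j)/\eps$. An update of index $j$, and the error, are given by
\[
a_j\leftarrow-\log\E\Big[\exp\sum_{l\ne j}a_l(X_l)\,\Big|\,X_j\Big]\,,\qquad\delta=\log\E\,e^{\oplus a(X)}-\E\oplus a(X)\,.
\]
For $y\in\mathbb{C}^m$, start from $a_j(x)=t\operatorname{Re}(y_je^{\ii x})$, and add a constant of order $t^2$ to normalize $\pi^0$. This is admissible for small $t>0$. By Taylor expansion, after any fixed number of updates we still have $a_j=t\operatorname{Re}(y_je^{\ii x})+O(t^2)$ uniformly in $x$. An update of index $j$ acts on $y$ by
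\begin{equation}\label{eq:GS}
y_j\leftarrow-r\sum_{l\ne j}y_l\,.
\end{equation}
Rotation invariance gives $\E\,e^{\ii X_j}=\E\,e^{\ii(X_j+X_l)}=0$, and therefore
\begin{equation}\label{eq:Q}
\delta=\frac{t^2}4\,q(y)+O(t^3)\,,\qquad q(y):=\eta\sum_j|y_j|^2+r\Big|\sum_jy_j\Big|^2\,.
\end{equation}
There are finitely many index sequences of a given length, so the remainders are uniform over them.

\emph{Step 3: proof of (a).} Take $y_j=e^{2\pi\ii j/m}$ and write $s=\sum_jy_j$. Initially $s=0$ and $q(y)=\eta m$. The update \eqref{eq:GS} produces $y_j'=ry_j-rs$ and a new sum $s'$ with $rs'=-\eta y_j'$. By induction, $\max_j|y_j|\le1$ and $r|s|\le\eta$ at all times. Each update thus moves a single coordinate, by at most $|\eta y_j+rs|\le2\eta$. After $n\le m/(16\eps)$ updates,
\[
\sum_j|y_j|\ge m-2\eta n\ge\frac{3m}4\,,\qquad\text{so}\qquad q(y)\ge\frac9{16}\,\eta m\,.
\]
By \eqref{eq:Q}, (a) holds for small $t$.

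\emph{Step 4: proof of (b).} Suppose $\zeta\ne1$ solves
\begin{equation}\label{eq:root}
\zeta^{m-1}(\zeta-\eta)=1-\eta\,.
\end{equation}
Dividing $\zeta^m-\eta\zeta^{m-1}-r$ by $\zeta-1$ gives $\zeta^{m-1}=-r(1+\zeta+\dots+\zeta^{m-2})$. Starting from $y_j=\zeta^j$, one cyclic sweep of \eqref{eq:GS} then multiplies $y$ by $\zeta^m$. It multiplies $q(y)>0$ by $|\zeta|^{2m}$. It remains to find a root of modulus close to $1$.

Fix $\vartheta\in[0,2\pi/m]$. The function $b\mapsto b^{m-1}|be^{\ii\vartheta}-\eta|$ is strictly increasing on $[\eta,1]$. Its value at $b=\eta$ is at most $2\eta^2<1-\eta$, and its value at $b=1$ is at least $1-\eta$. It therefore equals $1-\eta$ at a unique $b(\vartheta)\in(\eta,1]$, which is continuous in $\vartheta$. The point $b(\vartheta)e^{\ii\vartheta}-\eta$ has argument in $[\vartheta,\pi]$. So the continuous function
\[
\vartheta\mapsto(m-1)\vartheta+\arg\big(b(\vartheta)e^{\ii\vartheta}-\eta\big)
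\]
vanishes at $0$ and is at least $2\pi$ at $2\pi/m$. Choose $\vartheta\in(0,2\pi/m]$ where it equals $2\pi$. Then $\zeta=b(\vartheta)e^{\ii\vartheta}\neq1$ solves \eqref{eq:root}. Moreover,
\[
|\zeta-\eta|^2=(b-\eta)^2+2\eta b(1-\cos\vartheta)\le(1-\eta)^2+\eta\vartheta^2\,.
\]
Together with \eqref{eq:root} and Step 1, this gives
\[
|\zeta|^{-2(m-1)}\le1+\frac{\eta\vartheta^2}{(1-\eta)^2}\le1+\frac{18\pi^2\eps}{m^2}\,.
\]
Hence $|\zeta|^{2m}\ge\exp(-36\pi^2\eps/m^2)$. Since $36\pi^2<360$, (b) follows from \eqref{eq:Q} for small $t$.
\end{proof}

\appendix

\section{Explicit constants}

\subsection{Marginals}

\begin{lemma}\label{lem:examples}
Let $\mu$ be a probability density.
\begin{enumerate}
\item[(a)] If $\mu$ is $\alpha$-log-concave, \ref{H2} holds with $\theta=1$. If $\mu$ satisfies \ref{H2} with $(\alpha,\theta)$ and $e^g\mu$ is a probability density with $g$ bounded, then $e^g\mu$ satisfies it with $(\alpha,\theta e^{-\osc g})$.
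\item[(b)] If $\mu$ is log-concave on a convex set of diameter $D$, \ref{H2} holds with $\alpha=D^{-2}$ and $\theta=e^{-1/2}$.
\item[(c)] Let $\mu=e^{-U}$, with $U+\frac\kappa2|\cdot|^2$ convex for some $\kappa\ge0$. If $\Var_\mu(w)\le C_P\int|\nabla w|^2\,\De\mu$ for all bounded smooth $w$, then \ref{H2} holds with $\alpha=1/C_P$ and $\theta=1/(2+\kappa C_P)$.
\item[(d)] If $\mu$ is uniform on a connected finite union of bounded open convex sets, \ref{H2} holds for some $\alpha$ and $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the first claim use a single piece. For the second, replace $P$ by $e^{\inf g}P$ and note that $\Var_{e^g\mu}\le e^{\sup g}\Var_\mu$.

(b) Fix $x_0$ in the set and apply (a) to the density proportional to $e^{-|x-x_0|^2/(2D^2)}\mu$.

(c) This is the spectral gap of the proximal sampler \cite{CCSW22}; we include the argument. Let $1/t=\kappa+1/C_P$ and $Z=X+\sqrt t\,G$, where $X\sim\mu$ and $G$ is an independent standard Gaussian. Let $P$ be the law of $Z$, and let $\nu_z$ be the law of $X$ given $Z=z$. Then $\nu_z$ is $C_P^{-1}$-log-concave and $\int\nu_z\,P(\De z)=\mu$.

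For bounded $u$, put $v(z)=\int u\,\De\nu_z$ and $w(x)=\E\,v(x+\sqrt t\,G)$. From $\nabla w(x)=t^{-1/2}\E[G\,v(x+\sqrt t\,G)]$ we get $t|\nabla w(x)|^2\le\Var(v(Z)|X=x)$. The Poincar\'e inequality then gives $\Var v(Z)\ge(1+t/C_P)\Var w(X)$. Since $\Var v(Z)=\Cov(u(X),w(X))$, the Cauchy--Schwarz inequality yields $\Var v(Z)\le\frac{C_P}{C_P+t}\Var_\mu(u)$. Therefore
\[
\int\Var_{\nu_z}(u)\,P(\De z)=\Var_\mu(u)-\Var v(Z)\ge\frac{\Var_\mu(u)}{2+\kappa C_P}\,.
\]

(d) Let $\lambda_k$ be the uniform measures on the convex sets. If two of the sets meet, compare each of the two means of $u$ with its mean on the intersection. This shows that they differ by at most a constant times $\Var_{\lambda_k}(u)^{1/2}+\Var_{\lambda_l}(u)^{1/2}$. By connectedness, $\Var_\mu(u)\le C\sum_k\Var_{\lambda_k}(u)$. Apply (b) to each $\lambda_k$, and multiply the resulting measures $P$ by a small constant.
\end{proof}

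\subsection{Costs}

In the first two rows below, all the $\cX_i$ are equal to one convex set of diameter $D$. In the third, $w$ is bounded and $\lambda$-semiconcave, with $\lambda\ge0$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Cost} & $\Lambda$ & $M$\\\hline
barycentric: $\min_y\sum_i\frac12|x_i-y|^2$ & $1$ & $D^2/2$\\\hline
chain: $\sum_{i<m}\frac12|x_{i+1}-x_i|^2$ & $4$ & $D^2$\\\hline
mean-field: $\frac1m\sum_{i<j}w(x_i-x_j)$ & $\lambda$ & $\osc w$\\\hline
\end{tabular}
\end{center}

\medskip

The barycentric cost is a minimum of $1$-semiconcave functions, and the minimizing $y$ lies in the convex set. For the other two values of $\Lambda$, use $\sum_{i<m}|v_{i+1}-v_i|^2\le4|v|^2$ and $\sum_{i<j}|v_i-v_j|^2\le m|v|^2$. The values of $M$ follow by counting the terms that contain a given variable.

\end{document}
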